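\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sph}{\mathbf S}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\pp}{\operatorname{p}}
\newcommand{\mf}{\mathfrak}
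\newcommand{\x}{\times}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Almost positive curvature from a product of round spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Kerin's theorem that a circle quotient and an $\sph^3$ quotient of $\sph^7\x\sph^7$ admit almost positive curvature. The metrics come from one Cheeger deformation of the product of round metrics, and the argument works for the diagonal Hopf actions in every dimension. The same lemma gives a short proof that generalised Eschenburg spaces admit quasi-positive curvature.
\end{abstract}

Metrics of non-negative sectional curvature are much easier to construct than metrics of positive curvature, and it is natural to ask how small the set of points carrying a zero-curvature plane can be made. A non-negatively curved manifold has \emph{quasi-positive curvature} if some point carries no such plane, and \emph{almost positive curvature} if this holds at every point of an open dense set. Our purpose is to give a simple proof of the following theorem of Kerin \cite[Theorem A]{Ke}.

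\begin{main}\label{thmA}
Let $\sph^1\subset\sph^3$ act on $\sph^7\x\sph^7$ by the Hopf action on both factors. These actions are free, and the quotients
\[
M^{13}=\sph^1\backslash(\sph^7\x\sph^7),\qquad N^{11}=\sph^3\backslash(\sph^7\x\sph^7)
\]
carry metrics with the following properties.
\begin{enumerate}
\item Both metrics have almost positive curvature.
\item Projection onto the first factor induces Riemannian submersions $M^{13}\to\CP^3$ and $N^{11}\to\sph^4$ with fibre $\sph^7$ and positively curved base. The total spaces have the integral cohomology rings of $\CP^3\x\sph^7$ and $\sph^4\x\sph^7$ respectively, but are not homeomorphic to these products. In particular, neither bundle is trivial.
\end{enumerate}
\end{main}

In \cite{Ke} these manifolds appear as biquotients of $\SO(8)$ by $\SO(k)\x\mathrm G_2$, $k=2,3$. The curvature is analysed there using the Cayley numbers and the Lie algebra $\mf g_2$, and the Pontrjagin classes are found from spectral sequences. We start instead from the product of two round spheres and deform it along the diagonal action of $\SO(8)$. At a generic point at most one zero-curvature plane survives, and this plane is not horizontal for the Hopf action. This proves (i). For (ii) we only need to recognise the quotients as sphere bundles of sums of Hopf bundles.

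The deformation is due to Cheeger \cite{Ch}, and its zero-curvature planes on $\sph^2\x\sph^2$ were determined by M\"uter \cite{Mu} (see also Ziller \cite{Zi}). It is the starting point of the recent preprint of Brendle and Hung \cite{BH} on positive curvature on $\sph^2\x\sph^2$. The description of the zero-curvature planes on $\sph^7\x\sph^7$ which we use, and reprove, appears in Li and Petersen \cite[Section 2.3]{LP}, where it is the first step of a perturbation argument. What we add is the observation that passing to the Hopf quotients already gives Theorem \ref{thmA}. On the topological side, DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez \cite{DDGR} have described the free actions on $\Spin(8)/\mathrm G_2$ as linear actions on $\sph^7\x\sph^7$, and computed the Pontrjagin classes of the quotients by biquotient methods.

The method also applies to the second, independent, result of \cite{Ke}.

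\begin{main}\label{thmB}
Let $n\geq2$, and let $p\in\Z^{n+1}$ and $q\in\Z^2$ be not both zero. Suppose that the group
\[
L_{p,q}=\{(\diag(z^{p_1},\dots,z^{p_{n+1}}),\diag(z^{q_1},z^{q_2},C)) \mid z\in\sph^1,\ C\in\U(n-1)\}
\]
acts freely on $\U(n+1)$ by $(l_1,l_2)\cdot A=l_1Al_2^{-1}$. Then the quotient $E^{4n-1}_{p,q}$ admits a metric of quasi-positive curvature.
\end{main}

Kerin's proof goes through a classification of zero-curvature planes into five types; a small gap in it is repaired in DeVito and West \cite[Section 8]{DW}. We examine the same kind of point as Kerin, but need no classification. The homogeneous cases are due to Wilking \cite{Wi} and Tapp \cite{Ta}, and are quoted in \cite{Ke}. We quote Wilking's result for one space in each dimension and treat all the others directly.

Section \ref{Cheeger} sets up the metrics on quotients. The actions and submersions of Theorem \ref{thmA} are described in Section \ref{Actions}, and part (i) is proved in Section \ref{Curv}. Section \ref{GenEsch}, which depends only on Section \ref{Cheeger}, contains the proof of Theorem \ref{thmB}. The topological assertions of Theorem \ref{thmA} are verified in Section \ref{Top}.

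\section{Cheeger deformations and quotient metrics}\label{Cheeger}

The material in this section is standard \cite{Ch,Mu,Zi}. Let $(P,g)$ be a Riemannian manifold with $\sec\geq0$. Let $G$ be a compact Lie group with a bi-invariant metric, acting isometrically on $P$, and let $H\subset G$ be a closed subgroup which acts freely. For $m\in P$ define a linear map $\mu\colon T_mP\to\mf g$ by
\[
\ip{\mu(V)}{X}=g(V,X\cdot m),\qquad X\in\mf g,
\]
where $X\cdot m$ is the value at $m$ of the action field of $X$.

The group $G\x H$ acts freely and isometrically on the Riemannian product $P\x G$ by $(a,h)\cdot(m,b)=(am,abh^{-1})$. Its orbits are the fibres of
\begin{equation}\label{quot}
P\x G\longrightarrow H\backslash P,\qquad (m,b)\longmapsto Hb^{-1}m .
\end{equation}
We always give $H\backslash P$ the metric for which \eqref{quot} is a Riemannian submersion. At $(m,1)$ the vertical space is $\{(X\cdot m,X-Y)\mid X\in\mf g,\ Y\in\mf h\}$, so the horizontal space is
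\begin{equation}\label{horiz}
\{(V,-\mu(V))\mid V\in T_mP,\ \mu(V)\perp\mf h\}.
\end{equation}

\begin{lem}\label{flat}
The quotient $H\backslash P$ has $\sec\geq0$. If it has a zero-curvature plane at $Hm$, then there is a $2$--plane $\sigma\subset T_mP$ such that
\begin{enumerate}
\item $\sec_g(\sigma)=0$;
\item any two elements of $\mu(\sigma)$ commute;
\item $\mu(\sigma)\perp\mf h$.
\end{enumerate}
\end{lem}

\begin{proof}
The unnormalised curvature of $P\x G$ on the pair $(V,-\mu(V))$, $(W,-\mu(W))$ is
\[
R_g(V,W,W,V)+\tfrac14\,\big|[\mu(V),\mu(W)]\big|^2 ,
\]
a sum of two non-negative terms. By O'Neill's formula \cite{ON}, the curvature of a plane in $H\backslash P$ is at least that of its horizontal lift. The lemma now follows from \eqref{horiz}.
\end{proof}

\begin{lem}\label{subm}
Let $f\colon P\to P'$ be a $G$--equivariant Riemannian submersion, where $H$ also acts freely on $P'$. Then the induced map $H\backslash P\to H\backslash P'$ is a Riemannian submersion.
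\end{lem}

\begin{proof}
The induced map forms a commutative square with $f\x\mathrm{id}_G$ and the two maps \eqref{quot}. The differentials of these three maps send closed unit balls onto closed unit balls. Hence so does the differential of the fourth, and this property characterises Riemannian submersions.
\end{proof}

\section{Free isometric actions on $\sph^7\x\sph^7$}\label{Actions}

Let $\sph^7$ be the unit sphere in $\R^8=\HH^2$. Let $H\subset\SO(8)$ be the group $\sph^1$ or $\sph^3$ of unit complex or quaternionic scalars, acting from the left. This action is free on $\sph^7$, and $B=H\backslash\sph^7$ is $\CP^3$ or $\sph^4$ respectively. We apply Section \ref{Cheeger} to
\[
P=\sph^7\x\sph^7,\qquad G=\SO(8),
\]
with the product of the round metrics, the diagonal action, and $\ip XY=-\frac12\tr(XY)$. This defines the metrics on $M^{13}$ and $N^{11}$.

For $x,u\in\R^8$ let $x\wedge u\in\mf{so}(8)$ be the map $z\mapsto\ip xz u-\ip uz x$. If $x,u$ are orthonormal, it rotates $\Span\{x,u\}$ through a right angle and vanishes on the orthogonal complement. Since $\ip{x\wedge u}{X}=\ip{u}{Xx}$ for all $X\in\mf{so}(8)$, at the point $(x,y)\in P$ we have
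\begin{equation}\label{moment}
\mu(u,v)=x\wedge u+y\wedge v,\qquad u\perp x,\quad v\perp y .
\end{equation}

\begin{prop}\label{bundles}
The maps $M^{13}\to\CP^3$ and $N^{11}\to\sph^4$ given by $H(x,y)\mapsto Hx$ are Riemannian submersions with fibre $\sph^7$, and the metrics on the bases are multiples of the standard ones.
\end{prop}

\begin{proof}
Apply Lemma \ref{subm} to the projection of $P$ onto $P'=\sph^7$. As $H$ acts freely on the first factor, $y\mapsto H(x,y)$ identifies $\sph^7$ with the fibre over $Hx$. The horizontal vectors \eqref{horiz} for $P'$ are $(u,-x\wedge u)$ with $u\perp x$ and $u\perp\mf hx$. Such a vector has squared length $2|u|^2$, and the differential of $(x,b)\mapsto b^{-1}x$ sends it to $2u$. So the metric on $B$ is one half of the usual Hopf quotient metric.
\end{proof}

\begin{rmk}
Although we shall not need it, these are the manifolds of \cite{Ke}. Indeed, the two half-spin representations identify $\Spin(8)/\mathrm G_2$ with $\sph^7\x\sph^7$ (see Adams \cite{Ad}). Each of them restricts on the standard $\Spin(3)$ to $\HH^2$ with scalar multiplication. Thus $\SO(k)\backslash\SO(8)/\mathrm G_2=\Spin(k)\backslash\Spin(8)/\mathrm G_2$ is $M^{13}$ for $k=2$ and $N^{11}$ for $k=3$.
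\end{rmk}

\section{Almost positive curvature on $M^{13}$ and $N^{11}$}\label{Curv}

\begin{prop}\label{key}
If $H\backslash(\sph^7\x\sph^7)$ has a zero-curvature plane at $H(x,y)$, then $y\perp x$ or $y\perp\mf hx$.
\end{prop}

\begin{proof}
Let $\sigma$ be the plane given by Lemma \ref{flat}, and assume that $\ip xy\neq0$. Since $\sigma$ has zero curvature in a product of round spheres, its projection to each factor has dimension at most one. Hence $\sigma=\Span\{(u,0),(0,v)\}$ for unit vectors $u\perp x$ and $v\perp y$. Put
\[
\Pi=\Span\{x,u\},\qquad \Pi'=\Span\{y,v\},\qquad J=x\wedge u .
\]
By \eqref{moment} and Lemma \ref{flat}(ii), $J$ commutes with $y\wedge v$, and so preserves its image $\Pi'$. Therefore $Jy$ and $J^2y$ lie in $\Pi'$. These two vectors form a basis of $\Pi$, because $y$ is not orthogonal to $\Pi$. Thus $\Pi=\Pi'$, and in particular $y\in\Pi$.

Now let $X\in\mf h$. Then $\ip{Xx}{x}=0$ since $X$ is skew, and $\ip{Xx}{u}=\ip{J}{X}=0$ by Lemma \ref{flat}(iii). So $Xx$ is orthogonal to $\Pi$, and hence to $y$.
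\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(i)]
The curvature is non-negative by Lemma \ref{flat}. The set of $(x,y)$ for which neither $y\perp x$ nor $y\perp\mf hx$ is open. It is dense, since for each $x$ only two proper linear subspaces of $\R^8$ are excluded. Its image in the quotient is therefore open and dense, and by Proposition \ref{key} all planes at these points have positive curvature.
\end{proof}

\begin{rmk}
Propositions \ref{bundles} and \ref{key} make no use of the dimension. For every $n\geq1$, the diagonal Hopf quotients
\[
\sph^1\backslash(\sph^{2n+1}\x\sph^{2n+1})\qquad\text{and}\qquad \sph^3\backslash(\sph^{4n+3}\x\sph^{4n+3})
\]
thus admit almost positive curvature, together with Riemannian submersions onto $\CP^n$ and $\mathbf{HP}^n$ whose fibres have larger dimension than the base. The smallest of them is $\sph^2\x\sph^3$, where almost positive curvature is due to Wilking \cite{Wi}.
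\end{rmk}

\section{Generalised Eschenburg spaces}\label{GenEsch}

Let $K=\U(1)\x\U(n)\subset\U(n+1)$ be the stabiliser of the line $\C e_1$, and write $\mf u(n+1)=\mf k\oplus\mf p$ orthogonally with respect to $\ip XY=-\operatorname{Re}\tr(XY)$. We apply Section \ref{Cheeger} to the bi-invariant metric on $P=\U(n+1)$, with $G=K\x K$ acting on both sides and $H=L_{p,q}$. For $A\in P$ and $X\in\mf u(n+1)$ we then have
\[
\mu(AX)=\big((\Ad_AX)_{\mf k},\,-X_{\mf k}\big).
\]
The resulting conditions for a zero-curvature plane are those familiar from Wilking's metric (compare \cite[Section 2.2]{DW}).

For $t\in(0,\pi/2)$ put $c=\cos t$ and $s=\sin t$, and let
\[
f_1=ce_1+se_2,\qquad f_2=-se_1+ce_2 .
\]
Let $A_t$ be the rotation which sends $f_1,f_2$ to $e_1,e_2$ and fixes the other $e_j$.

\begin{prop}\label{Esch}
Let $a=p_1-q_1$ and $b=p_2-q_2$, and suppose that $a$, $a+b$ and $a+2b$ are all non-zero. Then, for small $t>0$, there is no zero-curvature plane at the image of $A_t$ in $E^{4n-1}_{p,q}$.
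\end{prop}

\begin{proof}
Suppose there is one, and left-translate the plane of Lemma \ref{flat} to a plane $\sigma\subset\mf u(n+1)$. By Lemma \ref{flat}(iii), each $X\in\sigma$ has the block form
\[
X=\begin{pmatrix} iX_0&-U^*\\ U&0\end{pmatrix},\qquad \tr(X_0D)=0,
\]
where $X_0$ is a Hermitian $2\x2$ matrix and
\[
D=p_1f_1f_1^*+p_2f_2f_2^*-q_1e_1e_1^*-q_2e_2e_2^* .
\]
Since $\tr D=a+b\neq0$, the block $X_0$ is never a non-zero scalar matrix.

For a basis $X,X'$ of $\sigma$, parts (i) and (ii) of Lemma \ref{flat} give $[X,X']=[X_{\mf k},X'_{\mf k}]=0$. Taking $\mf k$--components, we get $[X_{\mf p},X'_{\mf p}]=0$. As $\U(n+1)/K=\CP^n$ is a symmetric space of rank one, $X_{\mf p}$ and $X'_{\mf p}$ are linearly dependent. So $\sigma$ contains some $Y\neq0$ with eigenvector $e_1$. The same argument applied to $\Ad_{A_t}\sigma$ gives some $Z\neq0$ in $\sigma$ with eigenvector $f_1$. Thus
\[
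Y_0=y_1e_1e_1^*+y_2e_2e_2^*,\qquad Z_0=z_1f_1f_1^*+z_2f_2f_2^*
\]
with $y_j,z_j\in\R$, and the lower left blocks of $Y$ and $Z$ are $ve_2^*$ and $wf_2^*$ for some $v,w\in\C^{n-1}$. In blocks, the equation $[Y,Z]=0$ reads
\begin{align}
[Y_0,Z_0]&=(w^*v)f_2e_2^*-(v^*w)e_2f_2^*,\label{b1}\\
v\,(Z_0e_2)^*&=w\,(Y_0f_2)^*,\label{b2}\\
vw^*&=wv^*.\label{b3}
\end{align}

If $v=0$, then $Y_0\neq0$, so $Y_0f_2\neq0$, and \eqref{b2} gives $w=0$. Likewise $w=0$ implies $v=0$. In either case $Y_0$ and $Z_0$ are non-zero, hence non-scalar, and they commute by \eqref{b1}. This is impossible, since they have different eigenlines.

So $v$ and $w$ are non-zero. By \eqref{b3} they are real multiples of each other, and after rescaling $Z$ we have $v=w$. Then \eqref{b2} says that $Z_0e_2=Y_0f_2$. Taking components, and adding the conditions $\tr(Y_0D)=\tr(Z_0D)=0$, we obtain the linear system
\begin{align*}
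y_1&=c(z_2-z_1), & (e_1^*De_1)\,y_1+(e_2^*De_2)\,y_2&=0,\\
cy_2&=s^2z_1+c^2z_2, & (f_1^*Df_1)\,z_1+(f_2^*Df_2)\,z_2&=0 .
\end{align*}
Its coefficients are continuous in $t$, and at $t=0$ it becomes
\[
y_1=z_2-z_1,\qquad y_2=z_2,\qquad ay_1+by_2=0,\qquad az_1+bz_2=0 .
\]
The sum of the last two equations is $(a+2b)z_2=0$. Hence $z_2=0$, and since $a\neq0$ the other unknowns vanish too. The system is therefore non-singular at $t=0$, and so also for small $t$. For such $t$ we get $Y_0=Z_0=0$. This contradicts \eqref{b1}, whose right-hand side is $|v|^2(f_2e_2^*-e_2f_2^*)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Multiplication by permutation matrices shows that reordering the $p_j$, or the $q_j$, does not change the diffeomorphism type of $E^{4n-1}_{p,q}$.

Suppose first that $p_j+p_k\neq q_1+q_2$ for some $j\neq k$. After reordering, $a+b\neq0$. If $a=0$ or $a=-2b$, then $b\neq0$ and $b+2a\neq0$, and we interchange the indices $1$ and $2$ in both $p$ and $q$. Proposition \ref{Esch} now applies.

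Otherwise, since $n+1\geq3$, all the $p_j$ equal some integer $r$, and $q=(r+k,r-k)$. The orbits are then the cosets of the subgroup $\{\diag(z^k,z^{-k},C)\}$, and $k\neq0$ because the quotient has dimension $4n-1$. Wilking \cite[Theorem 1(c)]{Wi} proved that $\U(n+1)/\{\diag(z^k,z^l,C)\}$ admits almost positive curvature whenever $n\geq2$ and $kl<0$, and this covers the remaining space.
\end{proof}

\section{Topology of $M^{13}$ and $N^{11}$}\label{Top}

We return to the notation of Section \ref{Actions}. The quotient $E=H\backslash(\sph^7\x\sph^7)$, with its projection $\pi\colon E\to B$, is the unit sphere bundle of the oriented vector bundle
\[
\xi=\sph^7\x_H\R^8\longrightarrow B .
\]
Cohomology has integer coefficients, and the standard facts on characteristic classes used below can be found in Milnor and Stasheff \cite{MS}.

\begin{prop}\label{ring}
The rings $H^*(E)$ and $H^*(B\x\sph^7)$ are isomorphic.
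\end{prop}

\begin{proof}
Since $\dim B\leq6$, the Euler class of $\xi$ vanishes. By the Gysin sequence, $H^*(E)$ is a free $H^*(B)$--module on $1$ and a class $\omega$ of degree $7$. Finally, $\omega^2=0$ because $\dim E<14$.
\end{proof}

\begin{prop}\label{pont}
Let $\alpha\in H^2(\CP^3)$ and $\beta\in H^4(\sph^4)$ be generators. Then $\pp_1(M^{13})=8\pi^*\alpha^2$ and $\pp_1(N^{11})=\pm4\pi^*\beta$.
\end{prop}

\begin{proof}
As for any unit sphere bundle, $TE\oplus\R\cong\pi^*(TB\oplus\xi)$. There is no torsion in cohomology, so $\pp_1(E)=\pi^*(\pp_1(B)+\pp_1(\xi))$.

For $B=\CP^3$, the bundle $\xi$ is the sum of four copies of the Hopf line bundle. Hence $\pp_1(\xi)=4\alpha^2$, and also $\pp_1(\CP^3)=4\alpha^2$.

For $B=\sph^4$, we have $\pp_1(\sph^4)=0$ and $\xi=\eta\oplus\eta$, where $\eta$ is the quaternionic Hopf line bundle. Viewed as a complex bundle of rank two, $\eta$ has $c_1=0$, and its Euler class $c_2$ is $\pm\beta$ because its sphere bundle is $\sph^7$. So $\pp_1(\eta)=c_1^2-2c_2=\mp2\beta$.
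\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
The submersions are given by Proposition \ref{bundles} and the cohomology rings by Proposition \ref{ring}. All four manifolds in the statement have $H^4\cong\Z$. Up to sign, $\pp_1$ is $8$ times a generator for $M^{13}$ and $4$ times a generator for $N^{11}$, whereas for $\CP^3\x\sph^7$ and $\sph^4\x\sph^7$ the multiples are $4$ and $0$ respectively. By Novikov's theorem \cite{No}, a homeomorphism of closed smooth manifolds preserves rational Pontrjagin classes. Therefore neither total space is homeomorphic to the corresponding product.
\end{proof}

\begin{thebibliography}{DDGR}

\bibitem[Ad]{Ad} J.\,F. Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago Press, 1996.

\bibitem[BH]{BH} S. Brendle and P.-K. Hung, \emph{A metric on $S^2\times S^2$ with positive sectional curvature}, arXiv:2608.19068.

\bibitem[Ch]{Ch} J. Cheeger, \emph{Some examples of manifolds of nonnegative curvature}, J. Differential Geom. 8 (1973), 623--628.

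\bibitem[DDGR]{DDGR} J. DeVito, M. Dom\'inguez-V\'azquez, D. Gonz\'alez-\'Alvaro and A. Rodr\'iguez-V\'azquez, \emph{Positive $\mathrm{Ric}_2$ curvature on products of spheres and their quotients via intermediate fatness}, arXiv:2410.18846.

\bibitem[DW]{DW} J. DeVito and J. West, \emph{Almost positively curved generalized Eschenburg spaces}, arXiv:2511.17751.

\bibitem[Ke]{Ke} M. Kerin, \emph{Some new examples with almost positive curvature}, Geom. Topol. 15 (2011), 217--260; arXiv:0810.4524.

\bibitem[LP]{LP} X. Li and P. Petersen, \emph{Positive sectional curvature on $S^7\times S^7$ and Riemannian submersions onto a factor}, arXiv:2612.08416.

\bibitem[MS]{MS} J. Milnor and J. Stasheff, \emph{Characteristic classes}, Ann. of Math. Studies 76, Princeton University Press, 1974.

\bibitem[M\"u]{Mu} M. M\"uter, \emph{Kr\"ummungserh\"ohende Deformationen mittels Gruppenaktionen}, Ph.D. thesis, Universit\"at M\"unster, 1987.

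\bibitem[No]{No} S.\,P. Novikov, \emph{Topological invariance of rational Pontrjagin classes}, Soviet Math. Dokl. 6 (1965), 921--923.

\bibitem[ON]{ON} B. O'Neill, \emph{The fundamental equations of a submersion}, Michigan Math. J. 13 (1966), 459--469.

\bibitem[Ta]{Ta} K. Tapp, \emph{Quasi-positive curvature on homogeneous bundles}, J. Differential Geom. 65 (2003), 273--287.

\bibitem[Wi]{Wi} B. Wilking, \emph{Manifolds with positive sectional curvature almost everywhere}, Invent. Math. 148 (2002), 117--141.

\bibitem[Zi]{Zi} W. Ziller, \emph{On M. Mueter's Ph.D. thesis on Cheeger deformations}, arXiv:0909.0161.

\end{thebibliography}

\end{document}
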